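\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ub}{\underline{b}}
\newcommand{\cD}{\mathcal{D}}
\allowdisplaybreaks[1]

\begin{document}

\title[A Lyapunov functional for stochastic conservation laws]
{A Lyapunov functional and the long-time behavior of stochastic scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gess and Souganidis that periodic pathwise entropy
solutions of genuinely nonlinear scalar conservation laws with Brownian fluxes converge to their
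mean at an algebraic rate. In place of an averaging lemma we use a single Lyapunov functional,
built from the heat kernel of the circle. If $\theta$ is the exponent of genuine nonlinearity, the
argument improves the decay exponent from $\theta/(3+\theta)$ to $\theta/3$ in $L^1$ and, for
bounded data, to $\theta/(3-\theta)$ in every $L^p$ with $p<\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{An overview}
This note concerns the behavior for large times of the stochastic scalar conservation law
\begin{equation}\label{eq:scl}
\begin{cases}
du+\displaystyle\sum_{i=1}^N\partial_{x_i}A^i(u)\circ d\beta^i_t=0
  &\text{in }\TT^N\times(0,\infty),\\[1mm]
u=u_0&\text{on }\TT^N\times\{0\},
\end{cases}
\end{equation}
where $\TT^N=\R^N/\Z^N$, $u_0\in L^1(\TT^N)$ and $\beta$ is a standard two-sided Brownian motion in
$\R^N$. We write $a=A'$, and $yz=(y_1z_1,\dots,y_Nz_N)$ for $y,z\in\R^N$. The hypotheses on the
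flux are those of Gess and Souganidis \cite{GS14}. There are $C_0>0$, $m\in\mathbb N$ and
$\theta\in(0,1]$ such that
\begin{equation}\label{growth}
A\in C^2(\R;\R^N)\quad\text{and}\quad|A''(\xi)|\le C_0(1+|\xi|^m),
\end{equation}
and, whenever $\sigma,z\in\R^N$, $|\sigma|=1$ and $\ve>0$,
\begin{equation}\label{flux}
|\{\xi\in\R:|a(\xi)\sigma-z|\le\ve\}|\le C_0\ve^\theta .
\end{equation}

The main theorem of \cite{GS14} says that $u(t)$ converges, with a rate, to the mean
$\bar u_0=\int_{\TT^N}u_0\,dx$. It is proved there by velocity averaging. A fractional Laplacian is
added to both sides of the kinetic equation and the solution is split into three parts. Two of them
are estimated frequency by frequency with a lemma on oscillatory integrals. The third requires
bounds on the fractional heat semigroup and an adapted regularization of the kinetic measure.

None of these steps is needed here. Apart from the effect of the kinetic measure, each level $\xi$
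of the solution is translated by $a(\xi)\beta_t$. Two levels $\xi$ and $\eta$ therefore move
relative to each other by the Brownian motion $(a(\xi)-a(\eta))\beta_t$. If they are paired through
the Green function of this motion, the expected value of the pairing decreases at a rate equal to
the covariance of the two level sets. This covariance is nonnegative, because level sets are nested.
The effect of the kinetic measure on the pairing is compensated, path by path, by the decrease of
$\|u\|_p^p$. A combination of the two quantities is thus a Lyapunov functional, and the theorem
follows from its dissipation.

\subsection{The general setting}
Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^N$ with $\omega(0)=0$, let $\PP$ be
the Wiener measure, and put $\beta_t(\omega)=\omega(t)$. Solutions are understood in the pathwise
entropy sense of Lions, Perthame and Souganidis \cite{LPS13}, recalled in Section~\ref{sec:sol}.
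They generate the random dynamical system $\varphi(t,\omega)u_0=u(t)$ on $L^1(\TT^N)$ and the Markov
semigroup $P_tf(u_0)=\E f(\varphi(t,\cdot)u_0)$. Both restrict to the set $L^1_c$ of integrable
functions with mean $c$. The remaining terminology is explained in Appendix~\ref{app:rds}.

\subsection{The results}
Throughout the paper
\[
\gamma:=\frac{\theta}{3-\theta}.
\]

\begin{thm}\label{main}
Assume \eqref{growth} and \eqref{flux}, and let $u_0\in L^1(\TT^N)$.

(i) As $t\to\infty$, $\|u(t)-\bar u_0\|_1\to0$ almost surely and in $L^1(\Omega)$. On
$L^1_{\bar u_0}$, the Dirac mass $\delta_{\bar u_0}$ is the only invariant measure of $(P_t)$ and is
strongly mixing, and $\{\bar u_0\}$ is a forward and a pullback random attractor of $\varphi$.

(ii) There is $C=C(N,\theta,C_0)$ such that, if $u_0\in L^{2+m}(\TT^N)$ and $t\ge1$,
\begin{equation}\label{rate1}
\E\|u(t)-\bar u_0\|_1\le\big(\|u_0\|_{2+m}^{2+m}+C\big)\,t^{-\theta/3}.
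\end{equation}

(iii) For every $p\in[1,\infty)$ there is $C_p=C_p(N,\theta,C_0)$ such that, if
$u_0\in L^\infty(\TT^N)$ and $t>0$,
\begin{equation}\label{ratep}
\big(\E\|u(t)-\bar u_0\|_p^p\big)^{1/p}\le C_p\Big(\frac Lt\Big)^{\gamma},
\end{equation}
where $L:=\max\{|A''(\xi)|:|\xi|\le\|u_0\|_\infty\}\le C_0(1+\|u_0\|_\infty^m)$.
\end{thm}

Theorem~1 of \cite{GS14}, which we quote from the arXiv version, consists of (i) and, for $t\ge1$
and $1<p<\infty$, of the bounds
\begin{align}
\E\|u(t)-\bar u_0\|_1&\le\big(\|u_0\|_{2+m}^{2+m}+1\big)\,t^{-\frac{\theta}{3+\theta}},\label{GS1}\\
\E\|u(t)-\bar u_0\|_p&\le2\|u_0\|_\infty\big(\|u_0\|_{2+m}^{2+m}+1\big)\,
  t^{-\frac{\theta}{3+\theta}}.\label{GSp}
\end{align}
Since $\frac{\theta}{3+\theta}<\frac\theta3<\gamma$, Theorem~\ref{main} gives a faster rate for
every $p\in[1,\infty)$, for the same fluxes and the same data.

The prefactors in \eqref{GS1} and \eqref{GSp} cannot be kept literally, as the example in
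Appendix~\ref{app:ex} shows. Estimate \eqref{GS1} needs a constant depending on the flux, and such
a constant is present in the proof in \cite{GS14}. Estimate \eqref{GSp} fails for small data even
with such a constant. What H\"older's inequality gives is
\[
\E\|u(t)-\bar u_0\|_p\le(2\|u_0\|_\infty)^{1-1/p}\big(\E\|u(t)-\bar u_0\|_1\big)^{1/p}.
\]
Together with \eqref{rate1}, this is a correct version of \eqref{GSp} with a constant independent
of $p$, but with the exponent divided by $p$. Estimate \eqref{ratep} keeps the full exponent, with
a constant that depends on $p$. The example also shows that, for $\theta=1$, the exponent
$\gamma=\frac12$ in \eqref{ratep} is optimal. The regularity theorems and the deterministic result
of \cite{GS14} are not considered here.

\subsection{Brief review of related work}
The proof in \cite{GS14} builds on the averaging technique of Bouchut and Desvillettes \cite{BD99},
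in the form used by Debussche and Vovelle \cite{DV15} for additive noise. Gess and Souganidis
\cite{GS16} later extended it to degenerate parabolic-hyperbolic equations, with the exponent
$\theta/(4+\theta)$. For $N=1$ and under convexity-type conditions, Gassiat, Gess, Lions and
Souganidis \cite{GGLS} obtained pathwise decay rates through the associated Hamilton--Jacobi
equation. For power fluxes with $\theta<1$ their exponents are better than ours. Compact sets
preserved by the dynamics, which we use in Section~\ref{sec:attr}, also appear in their work.

The closest precedent for our method is the paper of Golse and Perthame \cite{GP13} on the
regularity of deterministic conservation laws in one dimension. They replace velocity averaging by
a quadratic interaction functional in physical space, which goes back to Varadhan and is related to
the functional of Glimm. The idea of such a replacement is theirs, and so is the way in which the
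monotonicity of the kinetic function is used in Section~\ref{sec:diss}.

That transport noise can produce a coercive term in the evolution of a Green function energy was
exploited by Coghi and Maurelli \cite{CM23} for the Euler equations with Kraichnan noise. Comparing
a solution with free transport over short times is the principle of Brenier's transport-collapse
scheme \cite{B84}, adapted to \eqref{eq:scl} by Gess, Perthame and Souganidis \cite{GPS16}. What we
add is the kernel \eqref{Gamma}--\eqref{K}, which makes an interaction estimate work for
\eqref{eq:scl} in every dimension and without convexity.

\subsection{Organization of the paper and notation}
Section~\ref{sec:sol} recalls the notion of solution and compares solutions with free transport.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Appendix~\ref{app:rds} fixes the
terminology from random dynamics, Appendix~\ref{app:kernel} contains the heat kernel computation,
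and Appendix~\ref{app:ex} contains the example mentioned above.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $N,\theta,C_0$ and $p$. The norm of
$L^p(\TT^N)$ is $\|\cdot\|_p$, $D$ is the gradient in $x$, $*$ is the convolution on $\TT^N$, and
$\langle f,\phi\rangle=\int f\phi\,dx\,d\xi$.

\section{Pathwise entropy solutions and free transport}\label{sec:sol}

\subsection{The definition}
Everything in this section takes place along one fixed continuous path $\beta$. The kinetic
function of $u$ is
\[
\chi_t(x,\xi):=\mathbf 1_{\{\xi<u(x,t)\}}-\mathbf 1_{\{\xi<0\}} .
\]

\begin{defn}
A bounded function $u\in C([0,\infty);L^1(\TT^N))$ with $u(0)=u_0$ is a pathwise entropy solution of
\eqref{eq:scl} if there is a nonnegative measure $\mu$ on $\TT^N\times\R\times(0,\infty)$, finite on
bounded time intervals, such that
\begin{equation}\label{def}
\frac d{dr}\int\chi_r(x,\xi)\,\Phi(x-a(\xi)\beta_r,\xi)\,dx\,d\xi
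=-\int\partial_\xi\big[\Phi(x-a(\xi)\beta_r,\xi)\big]\,\mu(dx,d\xi,r)
\end{equation}
as distributions in $r>0$, for all $\Phi(x,\xi)=\rho(x)\psi(\xi)$ with $\rho\in C^\infty(\TT^N)$ and
$\psi\in C^\infty_c(\R)$.
\end{defn}

\subsection{The basic properties}
The only result about \eqref{eq:scl} that we take from the literature is its well-posedness, which
the statement of Theorem~\ref{main} presupposes. It is \cite[Theorem~3.2]{LPS13}, in the periodic
form used in \cite{GS14,GS16}.

\begin{prop}\label{wp}
Let $A\in C^2(\R;\R^N)$. For every continuous path and every $u_0\in L^\infty(\TT^N)$ there is
exactly one pathwise entropy solution, and $u(t)$ is a measurable function of $\beta|_{[0,t]}$. The
map $u_0\mapsto u(t)$ does not increase the $L^\infty$ norm, the total variation, or $L^1$
distances. Its continuous extension to $L^1(\TT^N)$ is a random dynamical system $\varphi$.
\end{prop}

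Let $u$ be a bounded solution, let $I$ be a compact interval containing $0$ and the values of $u$,
and let $L=\max_I|a'|$. For $0\le s<t$, the free transport of $\chi_s$ up to time $t$ is
\[
\chi_{s,t}(x,\xi):=\chi_s\big(x-a(\xi)(\beta_t-\beta_s),\xi\big).
\]

\begin{lem}\label{lem:free}
Let $p\ge2$. The mean of $u(t)$ is constant and $\|u(t)\|_p$ is nonincreasing. If $\phi$ is Lipschitz
on $\TT^N\times I$ and $|\partial_\xi\phi|\le M|\xi|^{p-2}$ a.e., then
\begin{align*}
|\langle\chi_t-\chi_{s,t},\phi\rangle|
&\le M\big(\|u(s)\|_p^p-\|u(t)\|_p^p\big)\\
&\quad+L\|D\phi\|_\infty\max_{s\le r\le t}|\beta_t-\beta_r|\,\big(\|u(s)\|_2^2-\|u(t)\|_2^2\big).
\end{align*}
\end{lem}

\begin{proof}
By linearity and density, \eqref{def} holds for all $\Phi\in C^1_c(\TT^N\times\R)$. Given
$\phi\in C^1_c$, take $\Phi(x,\xi)=\phi(x+a(\xi)\beta_t,\xi)$ and integrate over $(s,t]$, using the
continuity of $u$ in $L^1$. This gives
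\begin{equation}\label{weak}
\langle\chi_t-\chi_{s,t},\phi\rangle
=-\int_{\{s<r\le t\}}\partial_\xi\big[\phi(x+a(\xi)(\beta_t-\beta_r),\xi)\big]\,d\mu(x,\xi,r).
\end{equation}
The left side vanishes if $\phi=\phi(\xi)$ is supported outside $I$. Hence, on each of the two
half-lines of $\R\setminus I$, the $\xi$-marginal of $\mu|_{\{s<r\le t\}}$ is a multiple of Lebesgue
measure. Being finite, it vanishes there. So $\mu$ is carried by $\{\xi\in I\}$, and \eqref{weak}
holds for all $\phi\in C^1$. The choice $\phi=1$ gives the conservation of the mean, and
$\phi=p|\xi|^{p-2}\xi$ gives
\begin{equation}\label{energy}
\|u(s)\|_p^p-\|u(t)\|_p^p=p(p-1)\int_{\{s<r\le t\}}|\xi|^{p-2}\,d\mu\ge0 .
\end{equation}

Now let $\phi$ be as in the statement. Extend it continuously, constant in $\xi$ outside $I$, and
mollify it at scale $\ve$. For the mollified function, the integrand in \eqref{weak} is bounded on
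$\{\xi\in I\}$ by
\[
M(|\xi|+\ve)^{p-2}+L\|D\phi\|_\infty|\beta_t-\beta_r| .
\]
Let $\ve\to0$ and use \eqref{energy} with the exponents $p$ and $2$.
\end{proof}

\section{The quantitative convergence to the mean}\label{sec:proof}

The whole theorem follows from one inequality.

\begin{prop}\label{key}
Let $A\in C^2(\R;\R^N)$ satisfy \eqref{flux} and let $p\ge4$. Let $u$ be a solution with mean zero
and values in a deterministic compact interval $I$, and put $L=\max_I|a'|$. Then, for all $T>0$,
\[
\E\int_T^{2T}\|u(t)\|_p^{\,p+1/\gamma}\,dt\lesssim L\,\E\|u(T)\|_p^p .
\]
\end{prop}

We define the functional in Section~\ref{sec:func} and prove the proposition in
Sections~\ref{sec:meas}--\ref{sec:diss}.

\subsection{The Lyapunov functional}\label{sec:func}
For $b\in\R^N$ let $\ub:=\min_i|b_i|$. If $\ub>0$, let $g^b_s$ be the density on $\TT^N$ of
$b\beta_s$ modulo $\Z^N$, and set
\begin{equation}\label{Gamma}
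\Gamma_b:=\ub^{\,3}\int_0^\infty(g^b_s-1)\,ds .
\end{equation}
If $\ub=0$, set $\Gamma_b:=0$. The integral in \eqref{Gamma} is the Green function of $b\beta$, and
the factor $\ub^{\,3}$ makes the kernel Lipschitz in $b$. The next lemma, proved in
Appendix~\ref{app:kernel}, makes this precise.

\begin{lem}\label{lem:kernel}
For all $b,b'\in\R^N$,
\begin{equation}\label{Gbounds}
\|\Gamma_b\|_1+\|D\Gamma_b\|_1\lesssim\ub
\qquad\text{and}\qquad\|\Gamma_b-\Gamma_{b'}\|_1\lesssim|b-b'| .
\end{equation}
If $\ub>0$ and $h>0$, then
\begin{equation}\label{poisson}
\Gamma_b-g^b_h*\Gamma_b=\ub^{\,3}\int_0^h(g^b_r-1)\,dr .
\end{equation}
\end{lem}

In the rest of the proof of Proposition~\ref{key}, $\xi$ and $\eta$ range over $I$, and
\[
b=b(\xi,\eta):=a(\xi)-a(\eta),\qquad w=w(\xi,\eta):=\big(|\xi+\eta|-3|\xi-\eta|\big)_+^{p-3}.
\]
The weight $w$ is symmetric and Lipschitz on $I\times I$, and it vanishes unless $\eta$ lies between
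$\xi/2$ and $2\xi$. For bounded measurable $f$ on $\TT^N\times I$ define
\begin{equation}\label{K}
Kf(x,\xi):=\int_Iw\,\big(\Gamma_b*f(\cdot,\eta)\big)(x)\,d\eta,\qquad Q(f):=\langle f,Kf\rangle .
\end{equation}
The operator $K$ is symmetric, because $\Gamma_b(x)$ is even in $x$ and in $b$.

There is a constant $\Lambda\lesssim L$ such that, if $|f|\le1$, then $Kf$ is Lipschitz and
\begin{equation}\label{Kbounds}
|Kf|+|DKf|\le\Lambda|\xi|^{p-1},\qquad|\partial_\xi Kf|\le\Lambda|\xi|^{p-2}.
\end{equation}
Indeed, by \eqref{Gbounds}, the function $F=\Gamma_b*f(\cdot,\eta)$ is Lipschitz in $(x,\xi)$, with
$|F|+|DF|\lesssim L|\xi-\eta|$ and $|\partial_\xi F|\lesssim L$. On the support of $w$ we have
$|\xi-\eta|\le|\xi|$, $w\lesssim|\xi|^{p-3}$ and $|\partial_\xi w|\lesssim|\xi|^{p-4}$. Therefore
\[
|wF|+|D(wF)|\lesssim L|\xi|^{p-2},\qquad|\partial_\xi(wF)|\lesssim L|\xi|^{p-3},
\]
and integration over $\{\eta:|\xi-\eta|\le|\xi|\}$ gives \eqref{Kbounds}.

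The Lyapunov functional is
\[
V(t):=Q(\chi_t)+2\Lambda\|u(t)\|_p^p .
\]
Since $|Q(\chi_t)|\le\Lambda\int|\xi|^{p-1}|\chi_t|\,dx\,d\xi\le\Lambda\|u(t)\|_p^p$, it satisfies
\begin{equation}\label{V}
0\le V(t)\le3\Lambda\|u(t)\|_p^p .
\end{equation}

\subsection{The contribution of the kinetic measure}\label{sec:meas}
Let $t\in[T,2T]$ and $0<h<T$, and let $\kappa$ be the modulus of continuity of $\beta$ on $[0,3T]$.
By the symmetry of $K$,
\[
Q(\chi_{t+h})-Q(\chi_{t,t+h})=\langle\chi_{t+h}-\chi_{t,t+h},\phi\rangle,
\qquad\phi:=K\chi_{t+h}+K\chi_{t,t+h}.
\]
Lemma~\ref{lem:free} holds path by path, so it applies to this random $\phi$, with $M=2\Lambda$ by
\eqref{Kbounds}. Adding $Q(\chi_t)-Q(\chi_{t+h})$ to the resulting inequality gives
\[
Q(\chi_t)-Q(\chi_{t,t+h})\le V(t)-V(t+h)+C'\kappa(h)\big(\|u(t)\|_2^2-\|u(t+h)\|_2^2\big),
\]
where $C':=2L\Lambda\max_I|\xi|^{p-1}$. When we integrate in $t$, both differences on the right
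telescope. Using \eqref{V} and the monotonicity of the norms, we obtain
\begin{equation}\label{step1}
\frac1h\int_T^{2T}\big(Q(\chi_t)-Q(\chi_{t,t+h})\big)\,dt
\le3\Lambda\|u(T)\|_p^p+C'\kappa(h)\|u_0\|_2^2 .
\end{equation}

\subsection{The contribution of the transport}\label{sec:transp}
Translating $x$ and $y$, we have
\[
Q(\chi_{t,t+h})=\int w\,\Gamma_b\big(x-y+b(\beta_{t+h}-\beta_t)\big)\,
\chi_t(x,\xi)\chi_t(y,\eta)\,dx\,dy\,d\xi\,d\eta .
\]
Here and below only the pairs $(\xi,\eta)$ with $\ub>0$ contribute. The vector
$b(\beta_{t+h}-\beta_t)$ is independent of $\chi_t$ and has the even density $g^b_h$ on $\TT^N$.
Averaging over it replaces the kernel by $(g^b_h*\Gamma_b)(x-y)$. Hence, by \eqref{poisson},
\[
\E\big[Q(\chi_t)-Q(\chi_{t,t+h})\big]=\int_0^h\E\,\cD_r(t)\,dr,
\]
where
\[
\cD_r(t):=\int w\,\ub^{\,3}\,\big(g^b_r(x-y)-1\big)\,
\chi_t(x,\xi)\chi_t(y,\eta)\,dx\,dy\,d\xi\,d\eta .
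\]
The quantities $\cD_r(t)$ are bounded uniformly in $r$, $t$ and $\omega$. Since $g^b_r$ is an
approximate identity, they converge as $r\to0$, for each $t$ and $\omega$, to
\[
\cD(t):=\int w\,\ub^{\,3}\,\chi_t(x,\xi)\big(\chi_t(x,\eta)-\chi_t(y,\eta)\big)\,
dx\,dy\,d\xi\,d\eta .
\]
Moreover $\kappa(h)\to0$, and $\kappa(h)\le2\max_{[0,3T]}|\beta|$, which is integrable. Taking
expectations in \eqref{step1} and letting $h\to0$, we conclude by dominated convergence that
\begin{equation}\label{step2}
\E\int_T^{2T}\cD(t)\,dt\le3\Lambda\,\E\|u(T)\|_p^p .
\end{equation}

\subsection{The estimate of the dissipation}\label{sec:diss}
Let $J=J(x,y)$ be the interval with endpoints $u(x,t)$ and $u(y,t)$, and let $\ell$ be its length.
Then $\chi_t(x,\cdot)-\chi_t(y,\cdot)=\pm\mathbf 1_J$ a.e., and symmetrizing in $x$ and $y$ gives
\[
\cD(t)=\frac12\int_{\TT^N\times\TT^N}\Big(\int_{J\times J}w\,\ub^{\,3}\,d\xi\,d\eta\Big)\,dx\,dy .
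\]
Suppose that $\ell>0$. One endpoint of $J$ has modulus at least $\ell/2$. Let $J'\subset J$ be the
interval of length $\ell/10$ adjacent to it. For $\xi,\eta\in J'$ we have $|\xi+\eta|\ge4\ell/5$ and
$|\xi-\eta|\le\ell/10$, so that $w\ge(\ell/2)^{p-3}$.

Define $\ve$ by $NC_0\ve^\theta=\ell/20$, and fix $\xi\in J'$. Apply \eqref{flux} with $\sigma=e_i$
and $z=a^i(\xi)e_i$, for each coordinate vector $e_i$. It shows that $\{\eta:\ub\le\ve\}$ has measure
at most $\ell/20$, that is, half the length of $J'$. Since $3/\theta-1=1/\gamma$, it follows that
\[
\int_{J\times J}w\,\ub^{\,3}\,d\xi\,d\eta
\ge\Big(\frac\ell2\Big)^{p-3}\ve^3\,\frac{\ell^2}{200}\gtrsim\ell^{\,p+1/\gamma}.
\]
As $u(t)$ has mean zero, Jensen's inequality now yields
\[
\cD(t)\gtrsim\int|u(x,t)-u(y,t)|^{p+1/\gamma}\,dx\,dy
\ge\int|u(x,t)|^{p+1/\gamma}\,dx\ge\|u(t)\|_p^{\,p+1/\gamma}.
\]
Together with \eqref{step2}, this proves Proposition~\ref{key}.\qed

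\subsection{The proof of the rates in Theorem~\ref{main}}
We begin with (iii). By H\"older's inequality it suffices to treat $p\ge4$. We may also subtract the
mean $c=\bar u_0$. Indeed, after a shift in $\xi$, the kinetic function of $u-c$ differs from that of
$u$ by a function of $\xi$ alone, which does not contribute to the left side of \eqref{def}. So $u-c$
is the solution for the flux $A(\cdot+c)$, which satisfies \eqref{flux} with the same constants.
Proposition~\ref{key} applies to it, with $I=[-\|u_0\|_\infty,\|u_0\|_\infty]-c$ and with $L$ as in
\eqref{ratep}.

Let $Y(t):=(\E\|u(t)-c\|_p^p)^{1/p}$, a bounded nonincreasing function. Proposition~\ref{key} and
Jensen's inequality give $T\,Y(2T)^{p+1/\gamma}\lesssim L\,Y(T)^p$. In terms of
$Z(t):=t^\gamma Y(t)$ this reads
\[
Z(2T)^{p+1/\gamma}\lesssim L\,Z(T)^p\qquad\text{for all }T>0 .
\]
Hence the finite number $Z_*:=\sup_{(0,t]}Z$ satisfies $Z_*^{p+1/\gamma}\lesssim LZ_*^p$. Thus
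$Z(t)\le Z_*\lesssim L^\gamma$, which is \eqref{ratep}.

Now let $u_0\in L^1(\TT^N)$ and $R\ge1$. Truncating $u_0$ at the levels $\pm R$ changes the mean, and
the solution in $L^1$, by at most $\|(|u_0|-R)_+\|_1$ each. Applying \eqref{ratep} with $p=1$ to the
truncated datum, we find, with $C=C(N,\theta,C_0)$,
\begin{equation}\label{trunc}
\E\|u(t)-\bar u_0\|_1\le C\Big(\frac{R^m}t\Big)^\gamma+2\|(|u_0|-R)_+\|_1 .
\end{equation}
Letting first $t\to\infty$ and then $R\to\infty$ gives
\begin{equation}\label{conv}
\lim_{t\to\infty}\E\|u(t)-\bar u_0\|_1=0\qquad\text{for every }u_0\in L^1(\TT^N).
\end{equation}

For (ii), choose $R^{m+1}=t^{\theta/3}$ in \eqref{trunc}. Then
$(R^m/t)^\gamma\le t^{-(1-\theta/3)\gamma}=t^{-\theta/3}$. Moreover, for $|v|>R$ we have
$2(|v|-R)\le v^2/R\le|v|^{2+m}t^{-\theta/3}$. This proves \eqref{rate1}.

\subsection{The invariant measure and the random attractor}\label{sec:attr}
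It remains to deduce (i) from \eqref{conv}. Let $c=\bar u_0$. The constant $c$ is a solution, so
$\delta_c$ and $\{c\}$ are invariant. Let $\nu$ be a probability measure on $L^1_c$ and let $f$ be
bounded and continuous. By \eqref{conv}, $P_tf\to f(c)$ pointwise on $L^1_c$, and hence
$\int P_tf\,d\nu\to f(c)$. This is strong mixing, and it forces $\nu=\delta_c$ if $\nu$ is invariant.

For a nonempty compact set $B\subset L^1_c$ put
\[
d_B(t,\omega):=\sup_{v\in B}\|\varphi(t,\omega)v-c\|_1 .
\]
If $B$ lies in the $\ve$-neighborhood of $B'$, the contraction property gives $d_B\le d_{B'}+\ve$.
Taking $B'$ finite, we see from \eqref{conv} that $\E d_B(t,\cdot)\to0$.

For integers $n\ge|c|$, let $B_n$ consist of those $v\in L^1_c$ whose $L^\infty$ norm and total
variation are at most $n$. This set is compact, and every $\varphi(t,\omega)$ maps it into itself.
With $\vartheta$ the shift on $\Omega$, the cocycle property gives, for $s,t\ge0$,
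\[
\varphi(t+s,\vartheta_{-t-s}\omega)B_n
=\varphi(t,\vartheta_{-t}\omega)\varphi(s,\vartheta_{-t-s}\omega)B_n
\subset\varphi(t,\vartheta_{-t}\omega)B_n .
\]
Thus $d_{B_n}(t,\vartheta_{-t}\omega)$ is nonincreasing in $t$. So is $d_{B_n}(t,\omega)$, by the
contraction property. The two have the same expectation, which tends to $0$. Hence, outside one null
set, both tend to $0$ for every $n$.

The sets $B_n$ increase and their union is dense in $L^1_c$. Any compact $B\subset L^1_c$ therefore
lies in the $\ve$-neighborhood of some $B_n$. It follows that, outside the same null set,
$d_B(t,\omega)\to0$ and $d_B(t,\vartheta_{-t}\omega)\to0$. So $\{c\}$ is a forward and a pullback
attractor, and the choice $B=\{u_0\}$ gives the almost sure convergence. The proof of
Theorem~\ref{main} is complete.\qed

\appendix

\section{Terminology from random dynamics}\label{app:rds}

The shifts $\vartheta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve $\PP$. A random dynamical system is
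a measurable family of maps $\varphi(t,\omega)$, $t\ge0$, with $\varphi(0,\omega)=\mathrm{Id}$ and
the cocycle property $\varphi(t+s,\omega)=\varphi(t,\vartheta_s\omega)\varphi(s,\omega)$; see
\cite{A98}. Let $c$ be a fixed point of all these maps. Then $\{c\}$ is a forward random attractor
if, for every compact $B$ and almost surely, $\varphi(t,\omega)\to c$ uniformly on $B$ as
$t\to\infty$. It is a pullback random attractor if the same holds for
$\varphi(t,\vartheta_{-t}\omega)$.

A probability measure $\pi$ is invariant if $\int P_tf\,d\pi=\int f\,d\pi$ for all $t\ge0$ and all
bounded continuous $f$. It is strongly mixing if $\int P_tf\,d\nu\to\int f\,d\pi$ as $t\to\infty$,
for all such $f$ and all probability measures $\nu$.

\section{The proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Let
\[
g_s(x)=\sum_{n\in\Z}\frac{e^{-(x+n)^2/(2s)}}{\sqrt{2\pi s}}
=1+2\sum_{n\ge1}e^{-2\pi^2n^2s}\cos(2\pi nx)
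\]
be the heat kernel of the circle. The first formula for $s\le1$, and the second for $s\ge1$, give
\[
\|g_s-1\|_1+s^{1/2}\|\partial_xg_s\|_1+s\|\partial_sg_s\|_1\lesssim e^{-s}.
\]
Let $\ub>0$ and $s_i=b_i^2s$. Then $g^b_s(x)=\prod_ig_{s_i}(x_i)$ is a product of probability
densities, and therefore
\[
\|g^b_s-1\|_1\lesssim\sum_ie^{-s_i},\qquad
\|\partial_{x_i}g^b_s\|_1\lesssim s_i^{-1/2}e^{-s_i},\qquad
\|\partial_{b_i}g^b_s\|_1\lesssim|b_i|^{-1}e^{-s_i}.
\]
Integrating in $s$, we find that $G_b:=\int_0^\infty(g^b_s-1)\,ds$ satisfies
\[
\|G_b\|_1+\|DG_b\|_1\lesssim\ub^{\,-2},\qquad\|\partial_{b_i}G_b\|_1\lesssim\ub^{\,-3}.
\]
Since $\Gamma_b=\ub^{\,3}G_b$, the first bound in \eqref{Gbounds} follows.

If $b$ and $b'$ lie in the same open orthant, the second bound follows from the product rule along
the segment joining them, because $b\mapsto\ub$ is $1$-Lipschitz. Otherwise $b_ib'_i\le0$ for some
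$i$, and the first bound gives
$\|\Gamma_b-\Gamma_{b'}\|_1\lesssim|b_i|+|b_i'|=|b_i-b_i'|$.

Finally, \eqref{poisson} is obtained by integrating $g^b_h*(g^b_s-1)=g^b_{s+h}-1$ over $s>0$.\qed

\section{An example}\label{app:ex}

This appendix justifies the comments after Theorem~\ref{main} and is not used in its proof. For
$\lambda,\delta\in(0,1]$ take
\[
N=1,\qquad A(\xi)=\tfrac12\lambda\xi^2,\qquad u_0(x)=\delta\sin(2\pi x),\qquad
t=(\lambda\delta)^{-2}.
\]
Then \eqref{growth} holds for every $m$, and \eqref{flux} holds with $\theta=1$. By Brownian scaling,
the event $\{\max_{[0,t]}|\beta|<\sqrt t/(2\pi)\}$ has a probability $q>0$ that does not depend on
$\lambda$ or $\delta$.

On this event $\xi\mapsto\xi-u_0(x-\lambda\xi\beta_r)$ is strictly increasing for every $x$ and
$r\le t$. Hence $\chi_{0,r}$ is itself a kinetic function, and it satisfies \eqref{def} with $\mu=0$.
By uniqueness, $\chi_t=\chi_{0,t}$, and so $\|u(t)\|_1=\|u_0\|_1=2\delta/\pi$. Consequently
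\[
\E\|u(t)-\bar u_0\|_p\ge\frac{2q}\pi\,\delta\qquad\text{for all }p\ge1 .
\]

Taking $\delta=1$ and $\lambda\to0$ shows that \eqref{GS1} needs a constant depending on the flux.
Now take $\lambda=1$ and $\delta\to0$. The right side of \eqref{GSp} is of order $\delta^{3/2}$, so
\eqref{GSp} fails even after multiplication by a constant depending on $A$ and $p$. Finally,
$\delta=t^{-1/2}$ and $L=1$, so for $\theta=1$ the exponent $\frac12$ in \eqref{ratep} cannot be
increased.

\end{document}
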